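\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\veps}{\varepsilon}
\newcommand{\sqrtl}{\sqrt{\Delta_g}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title[Nonconcentration along a single geodesic]{Nonconcentration of eigenfunctions in microlocal Kakeya-Nikodym norms: an approach along a single geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blair recently bounded the microlocal Kakeya-Nikodym averages of approximate Laplace eigenfunctions in terms of the singular values of the differential of the geodesic flow. His proof constructs a global parametrix for the half-wave group out of Gaussian wave packets. We give a short proof which propagates beams along one geodesic only. It rests on the Taylor expansion of the Laplacian in Fermi coordinates and on the Moyal identity, and it uses no pseudodifferential calculus, wave packet transform, Riccati equation or stationary phase expansion. It also lengthens the admissible logarithmic time scale to one that does not depend on the dimension.
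\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed $C^\infty$ Riemannian manifold of dimension $d\geq 2$ with nonnegative Laplacian $\Delta_g$, and put $n=d-1$. For $2<p<\frac{2(d+1)}{d-1}$, Sogge's bound \cite{Sogge}
\begin{equation}\label{sogge}
\|\mathbf 1_{[\lambda,\lambda+1]}(\sqrtl)\|_{L^2(M)\to L^p(M)}\lesssim \lambda^{\frac{d-1}{2}(\frac12-\frac1p)}
\end{equation}
is attained by functions living in a tube of radius $\lambda^{-1/2}$ about a geodesic segment. To improve \eqref{sogge} on narrower spectral windows, one has to rule out this kind of concentration.

\subsection{Earlier work}
Blair and Sogge \cite{BSrefined} showed that it is enough to rule it out in phase space, that is, to improve the trivial bound on the \emph{microlocal Kakeya-Nikodym averages} $\|Q_{h,\tilde\gamma}f\|_{L^2}$ recalled below. In \cite{BStop} they obtained a logarithmic gain when the curvature is nonpositive. Sharp $L^p$ bounds on logarithmic windows were later proved in that setting by Huang and Sogge \cite{HS}, and by Zhang \cite{Zhang} for products and for manifolds without conjugate points.

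Blair \cite{Blair} replaced the curvature hypothesis by a condition on the growth of the linearized geodesic flow. This condition allows conjugate points and covers partially hyperbolic flows and many integrable ones. Our purpose is to give a simpler proof of his theorems.

\subsection{Narrow spectral multipliers and microlocal cutoffs}
Let $h=1/\lambda$ be small. For a fixed $\chi\in\Sch(\RR)$ and $T\geq1$, write
\[
\chi_h(h\sqrtl)=\chi\big(T(\lambda-\sqrtl)\big).
\]

Let $\tilde\gamma$ be a short segment, centered at $\gamma(0)$, of a unit speed geodesic $\gamma:\RR\to M$. A parallel orthonormal frame $E_1,\dots,E_n$ normal to $\gamma$ gives Fermi coordinates
\[
\RR^n\times\RR\ni(y,s)\mapsto \exp_{\gamma(s)}\big(y_1E_1(s)+\dots+y_nE_n(s)\big).
\]
Fix $0<\ell<\frac1{10}$, depending only on $M$, so small that for every $t$ this map restricts to a chart on $\{|y|,|s-t|<100\ell\}$ which covers the ball $B(\gamma(t),50\ell)$. We call it the \emph{chart at} $\gamma(t)$. By compactness, the metric and the transition maps have bounded derivatives in these charts, uniformly in $\gamma$ and $t$.

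In the chart at $\gamma(0)$, with $x=(x',x_d)$, the microlocal cutoff is
\begin{equation}\label{Qdef}
(Q_{h,\tilde\gamma}f)(x)=\frac1{(2\pi h)^d}\iint e^{\frac ih(x-z)\cdot\eta}q(x,\eta)\phi(z)f(z)\,dz\,d\eta .
\end{equation}
Here $\phi\in C_c^\infty(\{|z|<\ell\})$ localizes to the chart, and for all $\beta$ and $N$
\begin{equation}\label{symbol}
\begin{gathered}
|\partial_{\eta'}^\beta q(x,\eta)|\lesssim_{\beta,N}h^{-\frac{|\beta|}2}\big(1+h^{-\frac12}|x'|+h^{-\frac12}|\eta'|\big)^{-N},\\
\supp q\subset\{|x|\leq \ell/2,\ |\eta-e_d|\leq 1/2\}.
\end{gathered}
\end{equation}
The symbols in \cite{Blair} also obey bounds on their other derivatives, and there $\hat\chi$ has compact support. We need neither property.

\subsection{Hypotheses and main theorems}
The hypotheses are those of \cite{Blair}. Let $\kappa_t$ be the geodesic flow on $TM$, and give $TM$ the Sasaki metric. Let $\Omega\subset TM$ be invariant under $\kappa_t$ for all $t$, and let $\Omega_0$ consist of the vectors in $\Omega$ with length in $[1-\veps_0,1+\veps_0]$, where $0<\veps_0<1$.

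On a sphere bundle in $TM$, the differential $d\kappa_t$ is isometric in the flow direction and symplectic on its orthogonal complement. Its singular values on the complement are therefore $\sigma_1(t)\geq\dots\geq\sigma_n(t)\geq1$ and their reciprocals. Let $\mu$ and $\vartheta$ be even continuous functions, with $\mu$ increasing on $[0,\infty)$, such that at every point of $\Omega_0$
\begin{equation}\label{hyp}
\sigma_1(t)\leq\mu(t),\qquad 1\leq\vartheta(t)\leq\prod_{j=1}^n\big(\sigma_j(t)+\sigma_j(t)^{-1}\big).
\end{equation}
Set $\Theta(T)=\int_0^T\vartheta(t)^{-1/2}\,dt$ and assume $\Theta(T)=o(T)$. We have $\Theta(T)\gtrsim1$ for $T\geq 1$, because $\vartheta\lesssim1$ on $[0,1]$. Throughout, $\dot\gamma(0)$ lies in a compact set $K\subset\Omega_0$, so that $\dot\gamma(s)\in\Omega_0$ for all $s$.

\begin{theorem}\label{T:exp}
Suppose $\mu(t)\leq e^{\Lambda|t|}$. Let $0<c_0<\frac1{6\Lambda}$ and $T=c_0|\log h|$. Then for small $h$,
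\[
\|Q_{h,\tilde\gamma}\circ\chi_h(h\sqrtl)\|_{L^2(M)\to L^2(M)}\lesssim\sqrt{\frac{\Theta(c_0|\log h|)}{|\log h|}} .
\]
\end{theorem}

This contains \cite[Theorem 1.1]{Blair}, where the range is $c_0<\frac1{2\Lambda(2d+9)}$. The next statement is \cite[Theorem 1.2]{Blair}; see Remark \ref{R:hyp} for the assumption on $\Omega$.

\begin{theorem}\label{T:poly}
For small $h$, let $T$ solve $\Theta(T)/T=h^{\frac12}\mu(T)^{2d+9}$. Suppose that $\Omega$ is a neighborhood of $K$, or else that $T\leq\mu(T)^{2d+6}$. Then
\[
\|Q_{h,\tilde\gamma}\circ\chi_h(h\sqrtl)\|_{L^2(M)\to L^2(M)}\lesssim\sqrt{\frac{\Theta(T)}{T}} .
\]
\end{theorem}

The main work goes into the following estimate, which holds on every time scale.

\begin{theorem}\label{T:all}
For small $h$ and every $T\geq1$,
\begin{equation}\label{main}
\|Q_{h,\tilde\gamma}\circ\chi_h(h\sqrtl)\|^2_{L^2(M)\to L^2(M)}\lesssim\frac{\Theta(T)}{T}+h^{\frac12}T\mu(T)^3 .
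\end{equation}
The constant depends only on $M$, $\chi$, $\phi$ and the constants in \eqref{symbol}, and \eqref{hyp} is needed only along $\gamma$.
\end{theorem}

\begin{remark}
For the integrable surfaces in \cite{Blair} one has $\mu(t)\approx\vartheta(t)\approx1+|t|$. Taking $T=h^{-1/9}$ in \eqref{main} bounds the operator norm by $h^{1/36}$, whereas Theorem \ref{T:poly} gives $h^{1/108}$.
\end{remark}

\begin{remark}\label{R:hyp}
In \cite{Blair} the set $\Omega$ is only said to be invariant. The proof there applies \eqref{hyp} to wave packets centered at all points near $K$, so it requires $\Omega$ to be a neighborhood of $K$, as it is in all the examples of that paper. We use this only when $T>\mu(T)^{2d+6}$, which cannot happen if $\mu(t)\geq|t|^{1/(2d+6)}$ for large $t$. If $T>\mu(T)^{2d+6}$ and $\Omega$ is not a neighborhood of $K$, we claim only \eqref{main}.

The case $T>\mu(T)^{2d+6}$ needs an argument of its own, because Duhamel's formula produces the factor $T$ in the last term of \eqref{main}. The corresponding factor appears to have been omitted in \cite[\S2]{Blair}. We give this argument in \S\ref{S:slow}, which is used for nothing else.
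\end{remark}

\subsection{Notation}
We write $D=-i\partial$ and $\la x\ra=(1+|x|^2)^{1/2}$. Inner products and norms of functions are those of $L^2$ unless marked otherwise. Implicit constants are independent of $h$, $T$ and $\gamma$. The unit tangent bundle is $SM$.

\section{Outline of the proofs of the main theorems}\label{S:outline}

For a frequency $\nu\in[\lambda/2,2\lambda]$ and a function $a(Y,s)$ on $\RR^n\times\RR$, put
\[
L=L_\nu=\frac{\Delta_g-\nu^2}{2\nu},\qquad (\B a)(y,s)=\nu^{\frac n4}e^{i\nu s}a(\nu^{\frac12}y,s).
\]
The map $\B$ is an isometry of $L^2(\RR^d)$. A \emph{beam of frequency} $\nu$ is a function $b=\B a$ on $M$, supported in the part $\{|y|,|s|\leq\ell\}$ of the chart at $\gamma(0)$, with $a$ in a bounded subset of $\Sch(\RR^d)$. Constants in estimates for beams may depend on that subset. In particular $\|b\|\lesssim1$.

The first step reduces the operator bound to a bound on the spectral measure of a single beam.

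\begin{theorem}\label{T:reduction}
Let $T\geq1$ and $\veps>0$. Suppose that
\begin{equation}\label{window}
\|\mathbf 1_I(L_\nu)b\|^2\lesssim\veps
\end{equation}
for all $\nu\in[\lambda/2,2\lambda]$, all beams $b$ of frequency $\nu$, and all intervals $I$ of length $1/T$. Then $\|Q_{h,\tilde\gamma}\circ\chi_h(h\sqrtl)\|^2_{L^2\to L^2}\lesssim\veps$.
\end{theorem}

The second step follows a beam under the Schr\"odinger group.

\begin{theorem}\label{T:beam}
Let $b$ be a beam of frequency $\nu$ and suppose $\mu(t)\leq\nu^{1/2}$. There is a function $b_t$ on $M$ such that
\begin{align}
\|e^{-itL}b-b_t\|&\lesssim\nu^{-\frac12}|t|\,\mu(t)^3,\label{error}\\
|\la b_t,b\ra|&\lesssim\vartheta(t)^{-\frac12}.\label{overlap}
\end{align}
\end{theorem}

These two results imply Theorem \ref{T:all}. Indeed, the Fej\'er kernel
\[
\frac1T\int_{-T}^T\Big(1-\frac{|t|}T\Big)e^{-itx}\,dt=\Big(\frac{\sin(Tx/2)}{Tx/2}\Big)^2
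\]
is nonnegative, and is at least $\frac12$ for $|x|\leq1/T$. By the spectral theorem, every interval $I$ of length at most $1/T$ therefore satisfies
\begin{equation}\label{fejer}
\|\mathbf 1_I(L)b\|^2\leq\frac2T\int_{-T}^T\big|\la e^{-itL}b,b\ra\big|\,dt .
\end{equation}
Let $\veps$ be the right side of \eqref{main}. If $\mu(T)\leq\nu^{1/2}$, then \eqref{window} follows from \eqref{error}, \eqref{overlap} and \eqref{fejer}. Otherwise $\veps\gtrsim1$ and \eqref{window} is trivial. Theorem \ref{T:reduction} now gives \eqref{main}.

In the setting of Theorem \ref{T:exp}, the last term of \eqref{main} is at most
\[
Th^{\frac12-3\Lambda c_0}\lesssim 1/T\lesssim\Theta(T)/T,
\]
and that theorem follows. In the setting of Theorem \ref{T:poly} we have $T\geq1$ for small $h$. If $T\leq\mu(T)^{2d+6}$, the last term is at most $h^{1/2}\mu(T)^{2d+9}=\Theta(T)/T$, as required.

\subsection{Relation to earlier methods}
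The plan of averaging in time a bound of size $\vartheta(t)^{-1/2}$ is Blair's. The rescaling $\B$ and the harmonic oscillator it leads to come from the classical theory of Gaussian beams \cite{BB,Ralston}. Errors of the form \eqref{error} are familiar from the work of Combescure and Robert on coherent states \cite{CR97}. Paul and Uribe \cite{PU} studied the spectral measure of a coherent state through its evolution over bounded times. Propagation along one trajectory for logarithmic times was used in \cite{DW,EN} to construct quasimodes. The Euclidean estimate behind \eqref{overlap}, Lemma \ref{L:disp}, is due to Cauli, Nicola and Tabacco \cite{CNT}.

Two observations make the proof short. First, the kernel of $Q_{h,\tilde\gamma}$ is a superposition of beams along $\gamma$ itself, so no other geodesic has to be followed. Second, Lemma \ref{L:disp} is uniform under translations of phase space. Hence in proving \eqref{overlap} we need not know where, or at what angle, $\gamma$ comes back near $\tilde\gamma$.

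\subsection{Outline of the work}
We recall the linear model in \S\ref{S:linear} and prove Theorem \ref{T:beam} in \S\ref{S:param}. Theorem \ref{T:reduction} is proved in \S\ref{S:MKN}, which completes the proofs of Theorems \ref{T:exp} and \ref{T:all}. The remaining case of Theorem \ref{T:poly} is treated in \S\ref{S:slow}.

\section{The linearized flow}\label{S:linear}

\subsection{The Jacobi equation and its quantization}
Let $R(s)$ be the symmetric matrix with entries $\la R(E_j,\dot\gamma)\dot\gamma,E_k\ra_g$ at $\gamma(s)$. All its derivatives are bounded. Normal Jacobi fields solve $\ddot Y+R(s)Y=0$. Let $S(s,s')$ be the symplectic matrix taking $(Y,\dot Y)(s')$ to $(Y,\dot Y)(s)$. It is the matrix, in orthonormal frames, of $d\kappa_{s-s'}$ at $\dot\gamma(s')$ on the complement of the flow direction \cite[Lemma 1.40]{Paternain}. Thus the singular values of $S(s,s-t)$ obey \eqref{hyp}.

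The quantization of the Jacobi equation is the harmonic oscillator
\[
H(s)=\tfrac12\big(D_Y\cdot D_Y+R(s)Y\cdot Y\big).
\]
We use the following textbook facts; see \cite[Ch.~3]{CRbook} and \cite[Chs.~1, 4]{Folland}. There are unitary operators $U(s,s')$ on $L^2(\RR^n)$ which preserve $\Sch(\RR^n)$, act on it smoothly in $(s,s')$, and satisfy
\begin{equation}\label{Ueq}
D_sU(s,s')=-H(s)U(s,s'),\qquad D_{s'}U(s,s')=U(s,s')H(s'),\qquad U(s,s)=I .
\end{equation}
Let $Z$ be the column of operators $(Y,D_Y)$, and let
\[
W_u(Y,\eta)=(2\pi)^{-n}\int e^{-i\eta\cdot X}u(Y+\tfrac X2)\overline{u(Y-\tfrac X2)}\,dX
\]
be the Wigner function of $u$. Then, with $U=U(s,s')$ and $S=S(s,s')$,
\begin{equation}\label{covariance}
U^{-1}ZU=SZ,\qquad W_{Uu}=W_u\circ S^{-1}.
\end{equation}
The Moyal identity states that $|\la u,v\ra|^2=(2\pi)^n\int W_uW_v$. Finally, for $z=(Y_0,\eta_0)$, the translate $\mathcal T_zv(Y)=e^{i\eta_0\cdot Y}v(Y-Y_0)$ has Wigner function $W_v(\cdot-z)$.

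\subsection{The dispersive estimate}
The next lemma is a case of \cite[Theorem 1]{CNT}. We include their argument, which is very short for Schwartz functions.

\begin{lemma}\label{L:disp}
There is a continuous norm $\|\cdot\|_*$ on $\Sch(\RR^n)$ such that for all $s,t\in\RR$ and $z\in\RR^{2n}$,
\[
|\la U(s,s-t)u,\mathcal T_zv\ra|\lesssim\vartheta(t)^{-\frac12}\|u\|_*\|v\|_* .
\]
\end{lemma}

\begin{proof}
Choose the norm so that $|W_u(w)|\leq\|u\|_*^2\la w\ra^{-n-1}$, and let $\|u\|_*=\|v\|_*=1$. The matrices $S=S(s,s-t)$ and $S^{-1}$ have the same singular values. So there are orthogonal coordinates $w=(w',w'')\in\RR^n\times\RR^n$ in which $|S^{-1}w|\geq|\Sigma w'|$, where $\Sigma=\diag(\sigma_1,\dots,\sigma_n)$. By the Moyal identity and \eqref{covariance}, the square of the left side is
\[
(2\pi)^n\int W_u(S^{-1}w)W_v(w-z)\,dw\lesssim\iint\la\Sigma w'\ra^{-n-1}\la w''-z''\ra^{-n-1}\,dw'dw''\lesssim\frac1{\sigma_1\cdots\sigma_n}.
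\]
By \eqref{hyp}, $\vartheta(t)\leq2^n\sigma_1\cdots\sigma_n$.
\end{proof}

\section{The parametrix}\label{S:param}

\subsection{The Laplacian in Fermi coordinates}
Fix $\psi\in C_c^\infty(\{|y|<2\ell\})$ equal to $1$ on $\{|y|\leq\ell\}$.

\begin{lemma}\label{L:fermi}
In Fermi coordinates,
\[
L(\psi\B a)=\psi\B\big((D_s+H(s))a\big)+\B(\E a),
\]
where $\E$ is a finite sum of terms
\begin{equation}\label{terms}
\nu^{-\frac k2}\,r(\nu^{-\frac12}Y,s)\,Y^\alpha D_Y^\beta D_s^j,\qquad k\geq1,\quad|\alpha|+|\beta|+2j\leq k+2 .
\end{equation}
Each $r(y,s)$ is supported in $|y|<2\ell$ and is bounded together with all its derivatives. In particular, $L$ takes beams of frequency $\nu$ to beams of frequency $\nu$.
\end{lemma}

\begin{proof}
Write $\Delta_g=g^{ab}D_aD_b+c^aD_a$. The Christoffel symbols vanish on $y=0$, so $g^{ab}=\delta^{ab}+O(|y|^2)$ and $c^a=O(|y|)$. Along each radial geodesic, $\partial_s$ is the Jacobi field with initial value $\dot\gamma(s)$ and initial derivative $0$. Hence $g_{ss}=1-R(s)y\cdot y+O(|y|^3)$ and
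\[
g^{ss}=1+R(s)y\cdot y+O(|y|^3).
\]
Conjugation by $\B$ replaces $y$, $D_y$, $D_s$ by $\nu^{-1/2}Y$, $\nu^{1/2}D_Y$, $\nu+D_s$. Substituting in $L$ gives $D_s+H(s)$ and the following terms, where we omit indices and the factors $r$:
\[
\begin{array}{ll}
\text{from }g^{ss}: & \nu^{-1/2}Y^3,\quad\nu^{-1}Y^2D_s,\quad\nu^{-1}D_s^2;\\[2pt]
\text{from the other }g^{ab}: & \nu^{-1/2}Y^2D_Y,\quad\nu^{-3/2}Y^2D_YD_s,\quad\nu^{-1}Y^2D_Y^2;\\[2pt]
\text{from }c^a: & \nu^{-1/2}Y,\quad\nu^{-3/2}YD_s,\quad\nu^{-1}YD_Y;\\[2pt]
\text{from }[L,\psi]: & \nu^{-3/2}Y^3,\quad\nu^{-2}Y^3D_Y,\quad\nu^{-5/2}Y^3D_s.
\end{array}
\]
In the last line we used that the coefficients of $[\Delta_g,\psi]$ vanish near $y=0$, and so are $O(|y|^3)$. Every term has the form \eqref{terms}. The last assertion follows because $b=\psi b$ for a beam and $L$ does not enlarge supports.
\end{proof}

\subsection{Construction and error estimate}
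Given a beam $b=\B a$, define
\[
a_t(\cdot,s)=U(s,s-t)\,a(\cdot,s-t),\qquad b_t=\psi\B a_t .
\]
Since $a_t$ is supported in $|s-t|\leq\ell$, the chart at $\gamma(t)$ makes $b_t$ a function on $M$. It depends smoothly on $t$, and $b_0=b$. By \eqref{Ueq},
\begin{equation}\label{transport}
(D_t+D_s+H(s))a_t=0,\qquad D_sa_t=-H(s)a_t+\big((D_s+H)a\big)_t .
\end{equation}
We claim that
\begin{equation}\label{width}
\|Y^\alpha D_Y^\beta D_s^ja_t\|_{L^2(\RR^d)}\lesssim_{\alpha,\beta,j}\mu(t)^{|\alpha|+|\beta|+2j}.
\end{equation}
For $j=0$ this follows from the first identity in \eqref{covariance}, since $U$ is unitary and $\|S(s,s-t)\|\leq\mu(t)$. The general case follows by induction on $j$ from the second identity in \eqref{transport}, since $H(s)$ is quadratic in $Z$ and $(D_s+H)a$ is bounded in $\Sch(\RR^d)$.

Lemma \ref{L:fermi} and \eqref{transport} give $(D_t+L)b_t=\B(\E a_t)$. When $\mu(t)\leq\nu^{1/2}$, the bound \eqref{width} shows that each term \eqref{terms} contributes
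\[
O\big(\nu^{-k/2}\mu(t)^{k+2}\big)=O\big(\nu^{-1/2}\mu(t)^3\big)
\]
to the $L^2$ norm. As $\mu$ is increasing in $|t|$, Duhamel's formula yields \eqref{error}.

\subsection{The overlap with the initial beam}\label{SS:overlap}
We now prove \eqref{overlap}. We may assume that the supports of $b_t$ and $b$ meet. Then $\dist(\gamma(0),\gamma(t))\leq5\ell$, so the charts at $\gamma(0)$ and $\gamma(t)$ both cover $B(\gamma(0),10\ell)$. Let $x=(y,s)$ denote the coordinates of the chart at $\gamma(t)$, and let $\varphi(x)$ be the last coordinate of the chart at $\gamma(0)$.

Choose $\chi_0\in C_c^\infty(-1,1)$ whose integer translates sum to $1$. Cut $b$ into $O(\nu^{1/2})$ pieces
\[
b^k=\chi_0(\nu^{\frac12}\varphi-k)\,b,
\]
and let $x_k=(y_k,s_k)$ be the coordinates of the point $\gamma(\nu^{-1/2}k)$. Then $b^k=\nu^{n/4}e^{i\nu\varphi}A_k$, where
\[
|\partial^\alpha A_k(x)|\lesssim_{\alpha,N}\nu^{\frac{|\alpha|}2}\la\nu^{\frac12}(x-x_k)\ra^{-N}.
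\]
These bounds are immediate in the chart at $\gamma(0)$, and they are unaffected by the change of charts. Write $\varphi(x)=\varphi(x_k)+\xi_k\cdot(x-x_k)+\varphi_k(x)$, where $\varphi_k$ vanishes to second order at $x_k$. Then
\[
|\partial^\alpha e^{i\nu\varphi_k}|\lesssim_\alpha\nu^{\frac{|\alpha|}2}\la\nu^{\frac12}(x-x_k)\ra^{|\alpha|},
\]
so this factor can be absorbed in the amplitude. Therefore
\[
\psi(y)\sqrt{\det g(x)}\;b^k(x)=\nu^{\frac n4}e^{i\nu\xi_k\cdot x}\,G_k\big(\nu^{\frac12}(x-x_k)\big),
\]
with $G_k$ in a bounded subset of $\Sch(\RR^d)$.

On each slice where $s$ is constant, this is a phase space translate of a Schwartz function of $Y=\nu^{1/2}y$. With $z_k=\nu^{1/2}(y_k,\xi_k')$, Lemma \ref{L:disp} gives
\begin{align*}
|\la b_t,b^k\ra|
&\leq\int\Big|\Big\la U(s,s-t)a(\cdot,s-t),\ \mathcal T_{z_k}G_k\big(\cdot,\nu^{\frac12}(s-s_k)\big)\Big\ra\Big|\,ds\\
&\lesssim\vartheta(t)^{-\frac12}\int\la\nu^{\frac12}(s-s_k)\ra^{-2}\,ds\lesssim\nu^{-\frac12}\vartheta(t)^{-\frac12}.
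\end{align*}
Summing over the $O(\nu^{1/2})$ values of $k$ proves \eqref{overlap}, and with it Theorem \ref{T:beam}.

\section{Microlocal Kakeya-Nikodym bounds}\label{S:MKN}

In this section we prove Theorem \ref{T:reduction}. Abbreviate $\chi_h=\chi_h(h\sqrtl)$. We first show that every beam $b$ of frequency $\nu\in[\lambda/2,2\lambda]$ satisfies
\begin{equation}\label{offfreq}
\|\chi_h^*\,b\|\lesssim\veps^{\frac12}\la\lambda-\nu\ra^{-2}.
\end{equation}
On the eigenspace where $\sqrtl=\omega$, the operator $L$ equals $u+\tau$, where
\[
u=\frac{\omega^2-\lambda^2}{2\nu},\qquad\tau=\frac{\lambda^2-\nu^2}{2\nu}.
\]
We have $\la Tu\ra\lesssim\la T(\lambda-\omega)\ra^2$ and $\la\lambda-\nu\ra\lesssim\la\tau\ra\lesssim\la Tu\ra\la u+\tau\ra$. Since $\chi$ decays rapidly,
\[
\la\lambda-\nu\ra^2\,\big|\chi(T(\lambda-\omega))\big|\lesssim\la Tu\ra^{-1}\big(1+(u+\tau)^2\big).
\]
By Lemma \ref{L:fermi}, $(1+L^2)b$ is again a beam. Applying \eqref{window} on the intervals $I_k=\tau+[\frac kT,\frac{k+1}T)$ gives
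\[
\la\lambda-\nu\ra^4\|\chi_h^*b\|^2\lesssim\sum_{k\in\mathbb Z}\la k\ra^{-2}\big\|\mathbf 1_{I_k}(L)(1+L^2)b\big\|^2\lesssim\veps,
\]
which is \eqref{offfreq}.

Now put $z=(y,s)$ and $\eta=(h^{1/2}\zeta,h\nu)$ in \eqref{Qdef}. The kernel of $Q_{h,\tilde\gamma}$ becomes
\[
(2\pi)^{-d}h^{-\frac n2}\phi(y,s)\int_{\lambda/2}^{2\lambda}e^{i\nu(x_d-s)}v_{x,\nu}(h^{-\frac12}y)\,d\nu,
\]
where
\[
v_{x,\nu}(Y)=\int e^{i(h^{-1/2}x'-Y)\cdot\zeta}\,q(x,h^{\frac12}\zeta,h\nu)\,d\zeta .
\]
By \eqref{symbol}, the functions $\la h^{-1/2}x'\ra^nv_{x,\nu}$ form a bounded subset of $\Sch(\RR^n)$. Since $h\nu\approx1$, it follows that
\[
(Q_{h,\tilde\gamma}f)(x)=h^{-\frac n4}\la h^{-\frac12}x'\ra^{-n}\int_{\lambda/2}^{2\lambda}\la f,b_{x,\nu}\ra\,d\nu ,
\]
where $b_{x,\nu}$ is a beam of frequency $\nu$, uniformly in $x$ and $\nu$. Replacing $f$ by $\chi_hf$ and using \eqref{offfreq}, we obtain the pointwise bound
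\[
|(Q_{h,\tilde\gamma}\chi_hf)(x)|\lesssim\veps^{\frac12}\,h^{-\frac n4}\la h^{-\frac12}x'\ra^{-n}\,\|f\| .
\]
The left side vanishes for $|x|>\ell$. Squaring and integrating in $x$ proves Theorem \ref{T:reduction}. The proofs of Theorems \ref{T:exp} and \ref{T:all} are now complete.

\section{Slowly growing flows}\label{S:slow}

It remains to prove Theorem \ref{T:poly} when $\Omega$ is a neighborhood of $K$ and $T>\mu(T)^{2d+6}$. We show that in this case $\gamma$ cannot nearly close up early, so that a shorter time average suffices. Constants may now depend on $K$ and on the data in \eqref{hyp}. Put
\[
m=\mu(T),\qquad\veps=\frac{\Theta(T)}T=h^{\frac12}m^{2n+11},\qquad T_1=\frac1\veps,\qquad\delta=h^{\frac12}m^2 .
\]
Since $1\leq\vartheta\leq(2m)^n$ on $[0,T]$, we have $(2m)^{-n/2}\leq\veps\leq1$. Hence $m\to\infty$ as $h\to0$, and for small $h$
\begin{equation}\label{sizes}
1\leq T_1\lesssim m^{\frac n2},\qquad T>m^{2n+8},\qquad\delta T_1=m^{-2n-9},\qquad m\leq\nu^{\frac12}.
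\end{equation}

\begin{lemma}\label{L:noreturn}
If $h$ is small, $|s|\leq\ell$ and $1\leq|t_0|\leq2T_1$, then $\dist(\dot\gamma(s),\dot\gamma(s+t_0))>\delta$ in $SM$.
\end{lemma}

\begin{proof}
Let $\rho=\dot\gamma(s)$. The set $\bigcup_{|s|\leq\ell}\kappa_s(K)$ is compact and lies in the interior of $\Omega$. So there is $r_0\in(0,\frac12)$, independent of $\rho$, such that $\Omega_0$ contains the ball $B(\rho,r_0)\subset SM$ and the vectors $r\rho$ with $|r-1|\leq r_0$. By invariance, $\|d\kappa_t\|\leq m$ for $|t|\leq T$ on this ball and on all its images under the flow.

\emph{Step 1: there is a constant $t_*$ such that $\|d\kappa_t(\rho)\|>3$ for $|t|\geq t_*$.} On normal Jacobi fields, $d\kappa_{t/r}(r\rho)$ is conjugate to $d\kappa_t(\rho)$ by $\diag(I,rI)$. If $\|d\kappa_t(\rho)\|\leq3$, then \eqref{hyp} gives $\vartheta(t/r)\lesssim1$ for $|r-1|\leq r_0$. Thus $\Theta(2|t|)\gtrsim|t|$, which bounds $|t|$ because $\Theta(T)=o(T)$.

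\smallskip
Suppose now that $\Phi=\kappa_{t_0}$ satisfies $\dist(\Phi(\rho),\rho)\leq\delta$. We shall contradict Step 1.

\emph{Step 2: linearization.} Let $k_0=\lfloor m^{n+5/4}\rfloor$, so that $k_0|t_0|\leq T$ by \eqref{sizes}, and let $\rho_j=\Phi^j(\rho)$. For $j\leq k_0$ the map $\Phi^j$ is $m$-Lipschitz near $\rho$. Hence $\dist(\rho_{j+1},\rho_j)\leq m\delta$ and
\[
\dist(\rho_j,\rho)\leq k_0m\delta< m^{-2}.
\]
Use normal coordinates on $SM$ centered at $\rho$. On $B(\rho,m^{-2})$ the second derivatives of $\Phi$ are $O(|t_0|m^3)$. To see this, write $\Phi=f^{k}$ with $k=\lceil|t_0|\rceil$ and $f=\kappa_{t_0/k}$, and use the chain rule
\[
\nabla d(f^k)=\sum_{j<k}d(f^{k-1-j})\,(\nabla df)\big(d(f^j)\,\cdot\,,\,d(f^j)\,\cdot\,\big).
\]
So the real $(2n+1)\times(2n+1)$ matrices $A=d\Phi(\rho)$ and $A_j=d\Phi(\rho_j)$ satisfy $\|A_j-A\|\lesssim|t_0|k_0m^4\delta$. For $j\leq k\leq k_0$, the product $P_{k,j}=A_{k-1}\cdots A_j=d(\Phi^{k-j})(\rho_j)$ has norm at most $2m$. From the identity $P_{k,0}-A^k=\sum_{j<k}P_{k,j+1}(A_j-A)A^j$ and \eqref{sizes},
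\[
\|P_{k,0}-A^k\|\lesssim k_0^2m^5\delta T_1\max_{j<k}\|A^j\|\lesssim m^{-\frac32}\max_{j<k}\|A^j\| .
\]
Induction on $k$ now gives, for large $m$,
\begin{equation}\label{powers}
\|A^k\|\leq3m,\qquad\|P_{k,0}-A^k\|\lesssim m^{-\frac12},\qquad0\leq k\leq k_0 .
\end{equation}

\emph{Step 3: some power of $A$ is close to $I$.} The flow preserves Liouville measure, so $|\det A|=1+O(\delta)$ and $|\det A|^{k_0}\approx1$. Every eigenvalue $\zeta$ of $A$ has $|\zeta|^{k_0}\leq3m$, and consequently also $|\zeta|^{k_0}\gtrsim m^{-2n}$. Thus $|\log|\zeta||\lesssim k_0^{-1}\log m$.

Let $N=\lceil m\log m\rceil$, and fix an even integer $k_*\geq t_*$. The nonreal eigenvalues form at most $n$ conjugate pairs. By Dirichlet's approximation theorem there is a positive multiple $k_1\leq k_*(100N)^n$ of $k_*$ such that each $k_1\arg\zeta$ is within $\frac{2\pi}{100N}$ of $2\pi\mathbb Z$. Note that $k_1N\log m=o(k_0)$. For large $m$, each eigenvalue of $A^{k_1}$ is therefore of the form $e^w$ with $|w|\leq\frac1{10N}$.

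It follows that $B=A^{k_1N}$ has spectrum in $|z-1|\leq\frac18$, and that $A^{k_1}-I=F(B)$ for the principal branch $F(z)=z^{1/N}-1$. We have $F=O(1/N)$ on $|z-1|\leq\frac12$. By Cauchy's formula for divided differences, the Hermite interpolation polynomial of $F$ at the eigenvalues of $B$ has coefficients $O(1/N)$. Its degree is at most $2n$, and $\|B^j\|\leq3m$ for $j\leq2n$ by \eqref{powers}. Hence
\[
\|A^{k_1}-I\|\lesssim m/N=o(1).
\]
By \eqref{powers}, $\|d\kappa_{k_1t_0}(\rho)\|\leq3$ for large $m$. Since $|k_1t_0|\geq t_*$, this contradicts Step 1.
\end{proof}

\begin{lemma}\label{L:small}
If $h$ is small and $2\leq|t|\leq T_1$, then $|\la b_t,b\ra|\lesssim_Nm^{-N}$ for every $N$.
\end{lemma}

\begin{proof}
As in \S\ref{SS:overlap}, we may assume that both charts cover the support of $b$. Denote the coordinates at $\gamma(0)$ by $(y,s)$ and those at $\gamma(t)$ by $(\tilde y,\tilde s)$. Split the integral $\la b_t,b\ra$ with a smooth cutoff, at scale $\delta$, to the region $|y|^2+|\tilde y|^2\leq(c\delta)^2$, where $c>0$ is a small constant.

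In the outer part, $\nu^{1/2}|y|\gtrsim m^2$ or $\nu^{1/2}|\tilde y|\gtrsim m^2$. This part is $O(m^{-N})$ by \eqref{width} and the Cauchy-Schwarz inequality.

In the inner part, the vectors $\nabla s$ and $\nabla\tilde s$ lie within $O(c\delta)$ of $\dot\gamma(s)$ and $\dot\gamma(\tilde s)$ in $TM$. Here $|s|\leq\ell$ and $|\tilde s-t|\leq\ell$, so Lemma \ref{L:noreturn} gives $|\nabla(\tilde s-s)|\gtrsim\delta$ if $c$ is small. Integrate by parts $N$ times against $e^{i\nu(\tilde s-s)}$. Each step gains $(\nu\delta)^{-1}$. A derivative costs $O(\delta^{-1})$ if it falls on the cutoff or on a factor coming from the phase. By \eqref{width} it costs $O(\nu^{1/2}m)$ in $L^2$ if it falls on an amplitude. Since $\delta^{-1}\lesssim\nu^{1/2}m$, the net gain per step is $\nu^{-1/2}m/\delta\approx m^{-1}$.
\end{proof}

Let $I$ be an interval of length $1/T$. Since $T_1\leq T$, we may apply \eqref{fejer} with $T_1$ in place of $T$. Use the trivial bound for $|t|\leq2$, and \eqref{error} and Lemma \ref{L:small} for the other times. By \eqref{sizes},
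\[
\|\mathbf 1_I(L)b\|^2\lesssim\frac1{T_1}+m^{-n}+h^{\frac12}T_1m^3=\veps+m^{-n}+m^{-2n-8}\lesssim\veps .
\]
Theorem \ref{T:reduction} now completes the proof of Theorem \ref{T:poly}.

\begin{thebibliography}{CNT17}

\bibitem[BB91]{BB}
V.~M. Babi\v{c} and V.~S. Buldyrev, \emph{Short-wavelength diffraction theory}, Springer, Berlin, 1991.

\bibitem[Bla26]{Blair}
M.~D. Blair, \emph{Nonconcentration of eigenfunctions in Microlocal Kakeya-Nikodym norms: a phase space approach}, arXiv:2607.28882.

\bibitem[BS17]{BSrefined}
M.~D. Blair and C.~D. Sogge, \emph{Refined and microlocal Kakeya-Nikodym bounds of eigenfunctions in higher dimensions}, Comm. Math. Phys. \textbf{356} (2017), 501--533.

\bibitem[BS18]{BStop}
M.~D. Blair and C.~D. Sogge, \emph{Concerning Toponogov's theorem and logarithmic improvement of estimates of eigenfunctions}, J. Differential Geom. \textbf{109} (2018), 189--221.

\bibitem[CNT17]{CNT}
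A.~Cauli, F.~Nicola and A.~Tabacco, \emph{Strichartz estimates for the metaplectic representation}, arXiv:1706.03615.

\bibitem[CR97]{CR97}
M.~Combescure and D.~Robert, \emph{Semiclassical spreading of quantum wave packets and applications near unstable fixed points of the classical flow}, Asymptot. Anal. \textbf{14} (1997), 377--404.

\bibitem[CR12]{CRbook}
M.~Combescure and D.~Robert, \emph{Coherent states and applications in mathematical physics}, Springer, Dordrecht, 2012.

\bibitem[DW15]{DW}
S.~Dyatlov and A.~Waters, \emph{Lower resolvent bounds and Lyapunov exponents}, arXiv:1508.04051.

\bibitem[EN15]{EN}
S.~Eswarathasan and S.~Nonnenmacher, \emph{Strong scarring of logarithmic quasimodes}, arXiv:1507.08371.

\bibitem[Fol89]{Folland}
G.~B. Folland, \emph{Harmonic analysis in phase space}, Princeton University Press, Princeton, 1989.

\bibitem[HS24]{HS}
X.~Huang and C.~D. Sogge, \emph{Curvature and sharp growth rates of log-quasimodes on compact manifolds}, arXiv:2404.13734.

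\bibitem[Pat99]{Paternain}
G.~P. Paternain, \emph{Geodesic flows}, Birkh\"auser, Boston, 1999.

\bibitem[PU96]{PU}
T.~Paul and A.~Uribe, \emph{On the pointwise behavior of semi-classical measures}, Comm. Math. Phys. \textbf{175} (1996), 229--258.

\bibitem[Ral82]{Ralston}
J.~Ralston, \emph{Gaussian beams and the propagation of singularities}, Studies in partial differential equations, MAA Stud. Math., vol.~23, 1982, 206--248.

\bibitem[Sog88]{Sogge}
C.~D. Sogge, \emph{Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds}, J. Funct. Anal. \textbf{77} (1988), 123--138.

\bibitem[Zha26]{Zhang}
C.~Zhang, \emph{Sharp logarithmic improvements for spectral projections}, arXiv:2612.01971.

\end{thebibliography}

\end{document}
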